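\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pl}{\mathcal{P}_\lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1: #2.}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\title{Recovering a Riemannian manifold from the combinatorics\\ of a Poisson-Voronoi tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 60D05, 62R30; Secondary 53C23, 60K35, 58J50. {\it Key words and phrases}. Poisson-Voronoi tessellation; Delaunay graph; Riemannian manifold; Curvature estimation; First-passage percolation; Graph Laplacian.}

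\begin{abstract}
We study what remains of a closed Riemannian manifold of dimension $n\ge2$ when one only records which cells of a Poisson-Voronoi tessellation of intensity $\lambda$ touch each other. We prove that, with overwhelming probability, this unlabelled graph determines the manifold up to diffeomorphism, the metric and any fixed number of its derivatives up to an error $\lambda^{-1/2+\varepsilon}$, and the position of every nucleus up to an error $\lambda^{-1/n+\varepsilon}$. In particular, the whole curvature tensor is recovered at a rate whose exponent does not depend on the dimension. The exponent $1/2$ is optimal for every $n$, already among flat tori of volume one. The proof builds a Laplacian from passage times in the graph and shows that its bias, which is never computed, is a contracting function of the geometry.
\end{abstract}

\section{Introduction and results}

A Voronoi tessellation is built from a metric, but it leaves behind a purely combinatorial object, the list of pairs of cells which touch. When the nuclei are random, this list is a discrete model of the underlying space. We ask how much of the space can be read from it.

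Let $(M,g)$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$, with distance $d$ and volume measure $\vol$. For a finite set $X\subset M$, the cell of the nucleus $x\in X$ is $\{z\in M: d(z,x)=d(z,X)\}$. The \emph{Delaunay graph} $\D(X)$ has vertex set $X$, and two nuclei are adjacent when their cells meet. Let $\Pl$ be a Poisson point process with intensity measure $\lambda\vol$. We observe $\D(\Pl)$ up to isomorphism, without coordinates, lengths or angles, and without knowing the topology of $M$.

Calka, Chapron and Enriquez \cite{CCE18} proposed to estimate the geometry of $M$ from combinatorial statistics of the tessellation. Under two hypotheses on circumscribed balls, they showed that the mean number of vertices of a cell differs from its Euclidean value by a multiple of $\lambda^{-2/n}$ times the scalar curvature, up to smaller terms, and they deduced the Gauss-Bonnet theorem for surfaces. They also pointed out the limits of their formulas. The scalar curvature does not determine the metric when $n\ge3$, the Ricci curvature cannot be isolated, and the sectional curvatures only appear through sections of the tessellation, which cannot be drawn without knowing the metric. Earlier, motivated by quantum gravity, Bombelli, Corichi and Winkler \cite{BCW04} had asked which geometries are consistent with a given Voronoi complex, and had made calculations in dimension two. Even the topology is not evident, since for $n\ge3$ the Delaunay complex of a dense sample need not triangulate $M$ \cite{BDGM18}.

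Our first theorem answers this question. Let $\M(s,A)$ be the class of manifolds as above, with curvature tensor $\mathrm{Rm}$ and injectivity radius $\mathrm{inj}(M)$, such that
\[
|\nabla^j\mathrm{Rm}|\le A\quad(0\le j\le s),\qquad \mathrm{inj}(M)\ge 1/A,\qquad \vol(M)\le A.
\]
For each $s$, every closed connected manifold belongs to one of these classes. A quantity is \emph{negligible} if it is $O(\lambda^{-q})$ for every $q$, uniformly over the class. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

\begin{thm}\label{thm:main}
For all $n\ge2$, $k\ge0$ and $\varepsilon>0$, there is an integer $s$ with the following property. For every $A$, one can associate with each $(M,g)\in\M(s,A)$ and each large $\lambda$ a set $\T_\lambda(M,g)$ of configurations, called typical, such that:

(i) $\Pl\in\T_\lambda(M,g)$ with overwhelming probability;

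(ii) if $X\in\T_\lambda(M,g)$, $X'\in\T_\lambda(M',g')$ and $\iota:\D(X)\to\D(X')$ is a graph isomorphism, then there is a diffeomorphism $\Phi:M\to M'$ such that
\begin{equation}\label{eq:main}
\|\Phi^*g'-g\|_{C^k(M,g)}\le\lambda^{-\frac12+\varepsilon},\qquad \max_{x\in X}d'(\Phi(x),\iota(x))\le\lambda^{-\frac1n+\varepsilon}.
\end{equation}
\end{thm}

No hypothesis on circumscribed balls is needed. For $n\ge3$, the error on the metric is far smaller than the size $\lambda^{-1/n}$ of a cell. Theorem \ref{thm:main} yields an estimator which needs no a priori bound on the manifold.

\begin{thm}\label{thm:est}
Fix $n\ge 2$, $k\ge2$ and $\varepsilon>0$. There is a rule which associates with $\lambda$ and an abstract finite graph a Riemannian manifold $(M',g')$ and a map $\iota$ from the vertices to $M'$, with the following property. For every closed connected $(M,g)$ of dimension $n$, when the rule is applied to $\D(\Pl)$, there is w.o.p.\ a diffeomorphism $\Phi:M\to M'$ satisfying \eqref{eq:main}.
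\end{thm}

Thus a single graph gives the smooth structure of $M$ exactly. Through $\Phi$, it gives the sectional, Ricci and scalar curvatures with uniform error $O(\lambda^{-1/2+\varepsilon})$. It gives all distances and all eigenvalues of the Laplacian with a relative error of the same order.

The closest results that we know concern random geometric graphs. Dubin, Gorski and Michelen \cite{DGM26} prove Gromov-Hausdorff convergence of the giant component, without a rate, down to bounded mean degree. Huang, Jiradilok and Mossel \cite{HJM25,HJM26} treat graphs with conditionally independent edges and large mean degree $D$, and estimate distances within $D^{-2/(n+5)}$ up to logarithms. In Euclidean domains, Armstrong and Venkatraman \cite{AV23} obtain spectral convergence at a rate of about $\lambda^{-1/n}$, down to the percolation threshold. For the Delaunay graph, we know of no earlier consistent estimator of the metric.

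The exponent $1/2$ cannot be improved, even if the volume and the topology are known. On $\R^n/\mathbb{Z}^n$, let $g_\tau$ be the flat metric $\mathrm{diag}(e^{2\tau},e^{-2\tau},1,\dots,1)$.

\begin{thm}\label{thm:low}
Let $n\ge2$, $\varepsilon>0$ and $\tau=\lambda^{-1/2-\varepsilon}$. The total variation distance between the laws of the unlabelled graph $\D(\Pl)$ for $g_0$ and for $g_\tau$ tends to $0$ as $\lambda\to\infty$.
\end{thm}

The shortest non-contractible loops of these tori have lengths $1$ and $e^{-\tau}$. Hence no estimator reaches the accuracy $\lambda^{-1/2-2\varepsilon}$ on both with probability tending to one, even in $C^0$. We do not determine the factor hidden in $\lambda^\varepsilon$, nor the best rate for a fixed $s$. The rule of Theorem \ref{thm:est} is an exhaustive search, and we make no claim about its cost.

Let us describe the proof of Theorem \ref{thm:main}. Passage times in the graph estimate distances slightly above the size of a cell, with a relative error $\delta$ which is a small negative power of $\lambda$. We use them to build a Laplacian, and we map the vertices into a Euclidean space by its first eigenfunctions. The resulting empirical measure has fluctuations of order almost $\lambda^{-1/2}$, but we can only bound its bias by $\delta$. The main point is that the biases for two metrics at distance $\beta$ differ by about $\delta\beta$. If two manifolds produce the same graph, their distance therefore satisfies, roughly, $\beta\le\lambda^{-1/2}+\delta\beta$.

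Several ingredients come from earlier work. Spectral embeddings go back to \cite{BBG94,BN03}. Our estimates of the fluctuations and of the median of passage times follow Talagrand \cite{Tal95} and Howard and Newman \cite{HN01}. Benjamini and Schramm \cite{BS98} counted the defects created in a Voronoi tessellation by a conformal change of metric. Our auxiliary marks are in the spirit of the enhancements of Aizenman and Grimmett \cite{AG91}. The resolvent bounds use the perturbation argument of Meyers \cite{Mey63}, and fluctuations are controlled through Green functions as in \cite{GO11}.

Section \ref{sec:geom} collects the geometric tools and Section \ref{sec:red} makes a preliminary reduction. Passage times are studied in Section \ref{sec:fpp} and the Laplacian in Section \ref{sec:lap}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:low} in Section \ref{sec:low}. Three deterministic lemmas are proved in the Appendix.

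\section{Geometric framework and preliminaries}\label{sec:geom}

We assume $k\ge2$ and $A\ge2$, and we write $\M_1$ for the set of manifolds of volume one in $\M(s,A)$. It contains the standard flat torus. Except in Section \ref{sec:red}, all manifolds have volume one.

\paragraph{Scales.} Fix $0<\eta\le 1/(10n^2)$ and put
\[
\ell=\log\lambda,\quad L=\lambda^\eta,\quad \delta=L^{-1/2},\quad a=\ell\lambda^{-1/n},\quad r=L\lambda^{-1/n},\quad t=r^2,\quad R=r\ell^{n+3},\quad R_1=R\ell^{n+2}.
\]
Note that $\lambda r^n=L^n$ and $r\le\delta$. The integer $s$ is large in terms of $n,k,\eta$. The constants $c,C>0$ depend only on $n,k,\eta,s,A$, and $\lambda$ is large in terms of these. We write $u\lesssim v$ or $u=\Ot(v)$ when $|u|\le C\ell^Cv$.

\paragraph{Charts and partitions.} We write $B(z,u)$ for closed balls. Each point is the origin of a chart of uniform size in which $\vol$ is Lebesgue measure, $g(0)=I$, and $g$ is bounded in $C^2$. To get one, take normal coordinates and integrate the volume density along the first of them. We call such a chart \emph{adapted}. A \emph{$u$-partition} of $M$ is a measurable partition into pieces of diameter at most $u$ and volume at least $cu^n$. For small $u$, the Voronoi cells of a net provide one.

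\paragraph{Heat kernel and resolvent.} Let $\Delta\le0$ be the Laplace-Beltrami operator and $p_u$ the kernel of $e^{u\Delta}$. We use the classical estimates \cite{CLY81}, \cite[Chapter VI]{Cha84}, which are uniform over $\M_1$: for $0<u\le1$ and $i,j\in\{0,1\}$,
\begin{equation}\label{eq:heat}
|\nabla_x^i\nabla_y^jp_u(x,y)|\le Cu^{-\frac{n+i+j}2}e^{-\frac{d(x,y)^2}{Cu}},\qquad p_u(x,y)=(4\pi u)^{-\frac n2}e^{-\frac{d(x,y)^2}{4u}}+O(u^{1-\frac n2}).
\end{equation}
For $u\ge1$ the same derivatives are bounded. If $\zeta\in\mathbb{C}$ stays bounded and away from the spectrum of $-\Delta$, elliptic regularity shows that $\bar\Rs_\zeta=(-\Delta-\zeta)^{-1}$ is uniformly bounded from $L^\infty$ to $C^1$ and from $C^1$ to $C^2$.

\paragraph{Spectral embeddings.} Let $E_\Lambda$ be the span of the eigenfunctions of $-\Delta$ with eigenvalue less than $\Lambda$, and let $J$ be its dimension. A \emph{frame} is a basis $f=(f_1,\dots,f_J)$ of $E_\Lambda$ whose Gram matrix in $L^2$ lies between $I/2$ and $2I$.

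\begin{lem}\label{lem:frame}
There is $\Lambda_0$ such that, for $(M,g)\in\M_1$ and $\Lambda\in[\Lambda_0,\Lambda_0+2]$, we have $J\le C$, and every frame $f$ is bounded in $C^{s-1}$ and satisfies $|f(x)-f(y)|\ge c\,d(x,y)$. Moreover, at any point, every $2$-jet of norm one is the jet of a linear combination of the $f_i$ with coefficients bounded by $C$.
\end{lem}

Given $\gamma\in(0,1)$, call $\Lambda\in\gamma\mathbb{Z}\cap[\Lambda_0,\Lambda_0+1]$ \emph{admissible} if it lies at distance at least $\gamma$ from the spectrum. As $J\le C$, we can fix $\gamma$ so small that any two manifolds of $\M_1$ have a common admissible $\Lambda$. With a frame we associate
\[
h=(f,-\Delta f):M\to\R^{2J},\qquad \bar\nu=h_*\vol.
\]
For a finite signed measure $\nu$ on $\R^{2J}$, put $[\nu]=\sup_\xi|\nu(F_\xi)|$, where $F_\xi(y)=(1+|\xi|)^{-2}e^{i\xi\cdot y}$. The functions $F_\xi$ are bounded in $C^2$. The next lemma says that $\bar\nu$ determines the manifold in an almost Lipschitz way.

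\begin{lem}\label{lem:stab}
Let $\theta\in(0,1)$ and let $s$ be large in terms of $n,k,\theta$. Let $f,f'$ be frames of the same length on $(M,g),(M',g')\in\M_1$. If $[\bar\nu-\bar\nu']\le\tau$ with $0<\tau\le c$, there is a volume-preserving diffeomorphism $\Phi:M\to M'$ such that
\[
\|\Phi^*g'-g\|_{C^k}+\|f'\circ\Phi-f\|_{C^k}\le C\tau^{1-\theta}.
\]
\end{lem}

Lemmas \ref{lem:frame} and \ref{lem:stab} are proved in the Appendix.

\paragraph{Probabilistic tools.} We use the Mecke formula $\E\sum_{w\in\Pl}F(w,\Pl\setminus\{w\})=\lambda\int\E F(w,\Pl)\,\dd w$, with its marked and multivariate forms \cite[Chapter 4]{LP17}. We also need the following concentration bound.

\begin{lem}\label{lem:tal}
Let $F$ be a real function of finitely many independent coordinates, and let $\Omega$ be an event of overwhelming probability. Assume that there are $c_i(X)\ge0$ such that, for all $X,X'\in\Omega$,
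\[
F(X')\le F(X)+\sum_ic_i(X)\one_{\{X_i\ne X'_i\}},\qquad\sum_ic_i(X)^2\le\sigma^2.
\]
Then w.o.p.\ $F$ is within $\sigma\ell$ of its median. If $\E F^2\le\lambda^C$, the median differs from $\E F$ by at most $\sigma\ell$ plus a negligible term.
\end{lem}
\begin{proof}
For any $u$, every point of $\Omega\cap\{F\le u\}$ has convex distance at least $\ell$ from $\Omega\cap\{F\ge u+\sigma\ell\}$. By Talagrand's inequality \cite[Theorem 4.1.1]{Tal95}, the product of the probabilities of two such sets is at most $e^{-\ell^2/4}$. Take first $u$, and then $u+\sigma\ell$, equal to the median. The last assertion follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{Reduction to marked configurations and to volume one}\label{sec:red}

A \emph{marked configuration} is a finite set $X\subset M$ with an integer $N_x\ge0$ attached to each nucleus. In the marked Poisson process, the marks are independent Poisson variables with mean $\vartheta=\ell^{-n(4n+6)}$. Sections \ref{sec:fpp} to \ref{sec:proof} prove the following statement.

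\begin{prop}\label{prop:marked}
Theorem \ref{thm:main} holds when $\M(s,A)$ is replaced by $\M_1$, configurations are marked, and $\iota$ is required to preserve the marks.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
First suppose that the volumes equal one. Call an unmarked configuration typical if a random marking makes it typical with probability greater than $1/2$. Markov's inequality gives (i). If two such configurations have isomorphic graphs, some marking of the common graph makes both typical, and (ii) follows.

Now let $(M,g)\in\M(s,A)$ have volume $V\in[c,A]$. Call $X$ typical if $N=|X|$ satisfies $|N-\lambda V|\le\ell\sqrt\lambda$ and if $X$ is typical for $(M,V^{-2/n}g)$ at intensity $N$, with $\varepsilon/2$ in place of $\varepsilon$ and a larger $A$. Given $|\Pl|=N$, the process $\Pl$ is a Poisson process of total intensity $N$ conditioned on an event of probability at least $c/\sqrt N$. This gives (i). Isomorphic graphs have the same $N$, so $|V-V'|\le2\ell/\sqrt\lambda$, and (ii) follows by rescaling.
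\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:est}]
Choose an increasing sequence $\lambda_A\to\infty$, indexed by the integers $A\ge2$, such that for $\lambda\ge\lambda_A$ Theorem \ref{thm:main} holds in $\M(s,A)$ with failure probability at most $\lambda^{-A}$. Given $\lambda$, take the largest $A$ with $\lambda_A\le\lambda$. For each graph, choose a realization as the Delaunay graph of a typical configuration in a manifold of $\M(s,A)$, if there is one, and make an arbitrary choice otherwise. A fixed $(M,g)$ lies in this class for large $\lambda$, and the rule succeeds whenever $\Pl$ is typical.
\end{proof}

\section{Passage times in the Delaunay graph}\label{sec:fpp}

Put $b=\ell^{3n+4}$. The \emph{cost} of a walk with $j$ steps in $\D(X)$ is $j-b\sum N_v$, where the sum runs over the distinct vertices visited. Let $T(x,y)$ be the least cost of a walk from $x$ to $y$. This symmetric function depends only on $\lambda$ and on the marked graph. For arbitrary $x,y\in M$, put $T(x,y)=T(\hat x,\hat y)$, where $\hat x$ is a nucleus nearest to $x$. The purpose of the marks will appear in Proposition \ref{prop:sens}.

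Call $X$ \emph{regular} if every ball of radius $a$ contains between $3$ and $\ell^{n+1}$ nuclei, and if the marks in every ball of radius $a\ell^{4n+6}$ add up to at most $\ell^{n+1}$. Call $X$ \emph{safe} if it is regular and stays so when any point with a mark at most $\ell+1$ is added. Both counts have a mean of order $\ell^n\ge\ell^2$. By Chernoff's bound on a net, w.o.p.\ all marks are at most $\ell$, and $\Pl$ is safe and stays so when any one point is removed. Regular configurations have the following properties.

\begin{itemize}
\item[(P1)] An edge $xy$ is witnessed by a ball of radius at most $a$ with $x,y$ on its boundary and no nucleus inside. So edges have length at most $2a$, and the edges at $x$ depend only on $X\cap B(x,2a)$.
\item[(P2)] Two nuclei $x,y$ are joined by a walk with at most $C\ell^{n+1}(1+d(x,y)/a)$ steps. It suffices to use the cells which meet a minimizing geodesic.
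\item[(P3)] A walk with $j$ steps is covered by $1+3j\ell^{-4n-6}$ balls of radius $a\ell^{4n+6}$, so its cost is at least $j/2-\ell^{4n+5}$. If $d(x,y)\le10R$, optimal walks thus have $\Ot(L)$ steps and stay in $B(x,R_1/2)$, and $T(x,y)$ depends only on the configuration in $B(x,R_1)$.
\item[(P4)] An optimal walk never uses an edge twice in the same direction, since reversing the part in between would save two steps. So at most $C\ell^{2n+2}$ of its steps start in a given ball of radius $O(a)$.
\item[(P5)] If a walk is cut into consecutive parts, their costs add up to at most its cost. Hence $T(x,y)\le T(x,z)+T(z,y)+\Ot(1)$. Indeed, follow the first optimal walk until it meets the second, and then follow the second. The two parts kept share only one vertex, and (P3) bounds the cost of the discarded parts from below.
\end{itemize}

\subsection{Fragile edges}

For distinct nuclei $x,y$, define the \emph{slack}
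\[
\sigma(x,y;X)=\max_{z\in M}\big(d(z,X\setminus\{x,y\})-m(z)\big),\qquad m(z)=\max(d(z,x),d(z,y)).
\]
An edge has nonnegative slack. Conversely, if the slack is nonnegative, move a maximizer along a minimizing geodesic towards the farther of $x,y$ until it is equidistant from both. It then lies in both cells, so $xy$ is an edge.

Let $\beta\in[\lambda^{-2},1/10]$. An edge is \emph{fragile} if its slack is less than $2\beta a$. A \emph{$\beta$-map at $z$} is a volume-preserving embedding $\psi$ of $B(z,3R_1)$ into a manifold $(M',g')\in\M_1$, whose differential multiplies lengths by factors between $(1+\beta)^{-1}$ and $1+\beta$. Given $\psi$, we couple the two marked Poisson processes so that they correspond under $\psi$, and we use primes for the objects on $M'$. Suppose that both processes are regular. At a maximizer, each of the two terms in the slack of an edge is at most $a$, and so changes by at most $\beta a$ under $\psi$. Hence $\psi$ maps each non-fragile edge in $B(z,2R_1)$ to an edge, and $\psi^{-1}$ does the same in $B(\psi(z),2R_1)$.

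A nucleus $w$ is \emph{critical} if there is a fragile edge $xy$, with $w\notin\{x,y\}$ and $d(w,x)\le2a$, whose slack is differentiable in the position of $w$ with a gradient of norm at least $\ell^{-n-1}$. Until the end of this section, $Q$ denotes a piece of a fixed $a$-partition.

\begin{lem}\label{lem:crit}
(i) Almost surely, if $\Pl$ is regular, every fragile edge $xy$ has a critical nucleus in $B(x,2a)$.

(ii) If $Y$ is regular, then $\vol\{w\in Q: w\text{ is critical in }Y\cup\{w\}\}\lesssim\beta\vol(Q)$.
\end{lem}
\begin{proof}
(i) For a fixed number of nuclei, the slack is a Lipschitz function of their positions, so it is almost surely differentiable. Take a maximizer $z$ and consider the points of $X\setminus\{x,y\}$ nearest to $z$. There are at most $\ell^{n+1}$ of them, and they lie in $B(x,2a)$. Moving them all away from $z$ at unit speed increases the slack at rate at least one. So one of them is critical.

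(ii) Only $\Ot(1)$ pairs $x,y\in Y$ are concerned. Fix one, and put $\rho(z)=d(z,Y\setminus\{x,y\})\le a$ and
\[
\phi(w)=\sigma(x,y;Y\cup\{w\})=\max_z\big(\min(\rho(z),d(z,w))-m(z)\big).
\]
For $u\ge0$ we have
\[
\{\phi\le u\}=\bigcap_{z:\ \rho(z)-m(z)>u}B(z,m(z)+u).
\]
These balls have radius less than $a$ and lie within $O(a)$ of $Q$. They are convex in a normal chart centred in $Q$, because the coordinate Hessian of $d(z,\cdot)^2$ is $2I+O(a)$ there. So each set $\{\phi\le u\}$ has perimeter at most $Ca^{n-1}$ in a coordinate ball of radius $2a$ containing $Q$. The coarea formula gives $\int_{Q\cap\{0\le\phi<2\beta a\}}|\nabla\phi|\le C\beta a^n$, and (ii) follows.
\end{proof}

By the Mecke formula, the expected number of critical nuclei in a ball of radius $\Ot(r)$ is therefore $\Ot(\beta L^n)$.

\subsection{Estimation of short distances}

\begin{prop}\label{prop:dist}
There is a number $\mu\in[c/a,C\ell^{n+1}/a]$, depending only on $n,\eta,\lambda$, such that w.o.p.
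\begin{equation}\label{eq:dist}
|T(x,y)/\mu-d(x,y)|\lesssim\delta r\qquad\text{whenever }d(x,y)\le R.
\end{equation}
\end{prop}
\begin{proof}
\step{1}{concentration} Fix $x,y\in M$ with $d(x,y)\le3R$. Take as coordinates the restrictions of the process to the pieces $Q$. Let $X,X'$ be regular, and take an optimal walk for $X$. Only $\Ot(L)$ pieces come within $2a$ of it. Replace each vertex by a nearest nucleus of $X'$, and use (P2) to repair the steps and the ends which lie within $2a$ of a piece where $X\ne X'$. By (P1) and (P4), each such piece increases the cost by $\Ot(1)$, lost marks included. By Lemma \ref{lem:tal}, $T(x,y)$ is w.o.p.\ within $\Ot(\sqrt L)$ of its median.

\step{2}{comparison with the torus} Let $\mathsf m(u)$ be a median of $T(0,ue_1)$ on the standard flat torus. A suitably rotated adapted chart at $x$ is a $\beta$-map into this torus with $\beta=CR_1$, and it sends $y$ within $a$ of $d(x,y)e_1$. Since $\beta L^n$ is a negative power of $\lambda$ up to logarithms, Lemma \ref{lem:crit} shows that with probability $1-o(1)$ neither configuration has a fragile edge in the balls concerned. The two passage times then differ by $\Ot(1)$. By Step 1, w.o.p.
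\begin{equation}\label{eq:med}
T(x,y)=\mathsf m(d(x,y))+\Ot(\sqrt L).
\end{equation}
By (P2) and (P5), moving $x$ and $y$ by $O(a)$ changes $T$ by $\Ot(1)$, and hence changes $\mathsf m(d(x,y))$ by $\Ot(\sqrt L)$. A union bound on a net gives \eqref{eq:med} for all pairs with $d(x,y)\le2R$ at once.

\step{3}{the median is almost linear} Work on the torus, with $u+v\le R$ and $y=(u+v)e_1$. By (P5) and \eqref{eq:med}, $\mathsf m(u+v)\le\mathsf m(u)+\mathsf m(v)+\Ot(\sqrt L)$. For the converse, cut an optimal walk from $\hat0$ to $\hat y$ at its first vertex at distance at least $u-a$ from $0$, and at its last vertex at distance at least $v-a$ from $y$. These vertices occur in this order, and the two distances are at most $u+a$ and $v+a$. Apply (P5), with \eqref{eq:med} for the outer parts and (P3) for the middle one. We get
\[
|\mathsf m(u+v)-\mathsf m(u)-\mathsf m(v)|\le e,\qquad e=\Ot(\sqrt L).
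\]
Put $\mu=\mathsf m(R)/R$, whose bounds follow from (P2) and (P3). The bounded function $\phi(u)=\mathsf m(u)-\mu u$ satisfies $|\phi(2u)-2\phi(u)|\le e$ and $|\phi(R-u)+\phi(u)|\le e$ for $u\le R/2$. Hence $\sup_{[0,R]}|\phi|\le3e$. We conclude because $a\sqrt L\lesssim\delta r$.
\end{proof}

\subsection{Dependence on the metric}

A fragile edge is present somewhere in $B(z,R_1)$ with probability $\Ot(\beta L^n)$, which is too large for our purpose. We have to show that optimal walks do not seek out such edges. The next proposition gives an average change of $\Ot(\beta L)$ for each pair of nuclei, which is the natural order for a walk with $L$ steps.

\begin{prop}\label{prop:sens}
For a $\beta$-map $\psi$ at $z$, we have
\[
\E\Big[\one_{\{\text{both processes are regular}\}}\sum_{x,y\in\Pl\cap B(z,2R)}|T'(\psi x,\psi y)-T(x,y)|\Big]\lesssim\beta L^{2n+1}.
\]
\end{prop}
\begin{proof}
Take an optimal walk from $x$ to $y$, carry it to $M'$, and bypass its fragile edges with (P2). By (P4) and Lemma \ref{lem:crit} (i), the positive part of $T'-T$ is at most $\Ot(1)$ times the number $Z(x,y)$ of critical nuclei within $2a$ of some optimal walk. The negative part is treated in the same way on $M'$. So it suffices to prove that, on any manifold of $\M_1$ and for any ball $B$ of radius $3R$,
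\begin{equation}\label{eq:Z}
\E\Big[\one_{\{\text{regular}\}}\sum_{x,y\in\Pl\cap B}Z(x,y)\Big]\lesssim\beta L^{2n+1}.
\end{equation}
The cases where the critical nucleus is $x$ or $y$ contribute $\Ot(\beta L^{2n})$. We count the others.

\step{1}{a nucleus near an optimal walk can be made unavoidable} Write $Y+(w,j)$ for $Y$ with an extra nucleus $w$ of mark $j$. Let $Y$ be safe, $x,y\in Y\cap B$, $j\le\ell$ and $w,w'\in Q$. Suppose that $w$ is within $2a$ of an optimal walk from $x$ to $y$ in $Y+(w,j)$. We claim that in $Y+(w',j+1)$, every optimal walk from $x$ to $y$ visits $w'$.

Let $T_1,T_2$ be the two passage times. In the first walk, replace $w$ by $w'$, repair the steps starting within $2a$ of $Q$, and add an excursion to $w'$. By (P2) and (P4), this adds at most $C\ell^{3n+3}$ steps, and it collects at least one more mark. So $T_2\le T_1+C\ell^{3n+3}-b$. If an optimal walk for the second configuration avoided $w'$, the same repair would give $T_1\le T_2+C\ell^{3n+3}$. This is impossible, since $b=\ell^{3n+4}$.

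\step{2}{counting} By Step 1 and Lemma \ref{lem:crit} (ii),
\begin{multline*}
\vol\{w\in Q: w\text{ is critical and within $2a$ of an optimal walk in }Y+(w,j)\}\\
\lesssim\beta\vol\{w\in Q: w\text{ lies on every optimal walk in }Y+(w,j+1)\}.
\end{multline*}
The probabilities $\pi_j$ of the marks satisfy $\pi_j=(j+1)\pi_{j+1}/\vartheta$. Multiply by $\lambda\pi_j$, sum over $j,Q,x,y$, take the expectation in $Y$, and apply the Mecke formula on both sides. Unsafe configurations and marks larger than $\ell$ contribute a negligible amount. The remaining part of \eqref{eq:Z} is therefore
\[
\lesssim\frac\beta\vartheta\,\E\Big[\one_{\{\text{regular}\}}\sum_{x,y\in\Pl\cap B}\ \sum_{w\in\Pl}N_w\one_{\{w\text{ lies on every optimal walk from $x$ to $y$}\}}\Big].
\]
By (P3), the inner sum is $\Ot(L)$. There are $\Ot(L^{2n})$ pairs, and $1/\vartheta\lesssim1$.
\end{proof}

\section{A Laplacian built from the graph}\label{sec:lap}

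For $x,y\in X$, put $K(x,y)=\kappa(T(x,y)/\mu)$, where $\kappa(u)=(4\pi t)^{-n/2}(e^{-u^2/4t}-e^{-\ell^2/4})_+$. Define
\[
Hu(x)=\frac1{t\lambda}\sum_{y\in X}K(x,y)(u(x)-u(y)),\qquad\langle u\rangle=\frac1\lambda\sum_{x\in X}u(x),
\]
and the symmetric bilinear forms
\[
\En(u,v)=\langle vHu\rangle=\frac1{2t\lambda^2}\sum_{x,y}K(x,y)(u(x)-u(y))(v(x)-v(y)),\qquad\bar\En(u,v)=\int_Mg(\nabla u,\nabla v).
\]
The matrix $H$ is symmetric and nonnegative. Given $n,\eta,\lambda$, it depends only on the marked graph.

If $X$ is regular, (P3) shows that $K(x,y)=0$ when $d(x,y)\ge R/2$. Since $\kappa$ has Lipschitz constant $O(r^{-n-1})$ and $1/\mu\lesssim r/L$, Proposition \ref{prop:sens} gives, for a $\beta$-map $\psi$ at $z$,
\begin{equation}\label{eq:sensK}
\E\,\lambda^{-2}\sum_{x,y\in\Pl\cap B(z,2R)}|K'(\psi x,\psi y)-K(x,y)|\lesssim\beta r^n.
\end{equation}
Here and below, events of negligible probability can be ignored in expectations, because the variables involved have polynomially bounded second moments.

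Fix a $\delta r$-partition of $M$. Its pieces $P$ satisfy $\lambda\vol(P)\ge cL$. Call $X$ \emph{good} if it is regular, satisfies \eqref{eq:dist}, and has $|X\cap P|/(\lambda\vol P)$ within $\ell\delta$ of $1$ for every $P$. The Poisson process is good w.o.p. For good configurations, \eqref{eq:heat} gives
\begin{equation}\label{eq:Kp}
|K(x,y)-p_t(x,y)|\lesssim\delta r^{-n}.
\end{equation}

The error in \eqref{eq:Kp} is of relative order $\delta$. The next proposition shows that, on average, it almost cancels between two close metrics.

\begin{prop}\label{prop:energy}
Let $g,g'$ be metrics on $M$, both in $\M_1$, with the same volume measure and $\|g'-g\|_{C^2}\le\beta$, where $\lambda^{-1}\le\beta\le c$. For deterministic functions $u,v$ bounded in $C^2$,
\[
\E\,(\En'-\En)(u,v)=(\bar\En'-\bar\En)(u,v)+\Ot(\delta\beta).
\]
\end{prop}
\begin{proof}
Take a partition of unity made of $O(r^{-n})$ functions $\chi$, each supported in a ball $B(z,r)$ and satisfying $|\nabla\chi|\le C/r$. Fix one of them and work in an adapted chart for $g$ at $z$. Extend $u,v$ to $\R^n$ with bounded $C^2$ norms, and put
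\[
F(x,y)=\frac1{2t}\chi(x)(u(x)-u(y))(v(x)-v(y)).
\]
\step{1}{a linear change of variables} The matrix $\psi=g'(0)^{-1/2}$ has determinant one and $|\psi-I|\le C\beta$. The tensor $\psi^*g'-g$ vanishes at $0$ and has derivative $O(\beta)$. So $\psi$ is a $C\beta R_1$-map from $(M,g)$ to $(M,g')$. On $B(z,3R)^2$ we have $|F|\lesssim1$ and $|F(\psi x,\psi y)-F(x,y)|\lesssim\beta$. By \eqref{eq:sensK},
\[
\E\,\lambda^{-2}\sum(K'-K)F=\E\,\lambda^{-2}\sum K(x,y)\big(F(\psi x,\psi y)-F(x,y)\big)+\Ot(\beta r^{n+1}).
\]
\step{2}{a Gaussian integral} Let $G(w)=(4\pi t)^{-n/2}e^{-|w|^2/4t}$. By \eqref{eq:Kp}, replacing $K(x,y)$ by $G(x-y)$ on the right costs $\Ot(\delta\beta r^n)$. By the Mecke formula and a change of variables, the resulting term is, up to a negligible error,
\[
\iint\big(G(\psi^{-1}w)-G(w)\big)F(x,x+w)\,\dd w\,\dd x.
\]
The difference of the two Gaussian densities has second moments $2t(\psi^2-I)$ and absolute third moment $O(\beta r^3)$. By Taylor's formula, the integral equals $\int\chi\,(\psi^2-I)(\dd u,\dd v)+O(\beta r^{n+1})$. Finally, $\psi^2-I=g'^{-1}-g^{-1}+O(\beta r)$ on the support of $\chi$. It remains to sum over $\chi$ and to use $r\le\delta$.
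\end{proof}

We now turn to the resolvent. Let $X$ be good. Split each piece $P$ into sets $P_x\ni x$ of equal volume, indexed by $x\in X\cap P$. Functions on $X$ are extended to $M$ by making them constant on each $P_x$, and functions on $M$ are restricted to $X$ when a discrete operator acts on them. For a weight $W>0$ on $M$, put
\[
\|u\|_W=\sup_{x\in M}\frac1{W(x)}\Big(|u(x)|+\frac1r\sup_{d(x,y)\le R}|u(x)-u(y)|\Big).
\]
We use the weights $W_z=(d(z,\cdot)+r)^{1-n}$ and the constant weight $1$, for which we write $\|u\|_*$. Let $\Lambda$ be admissible, let $\Gamma$ be the boundary of the rectangle $[-1,\Lambda]+i[-1,1]$, and let $\Pi$ be the spectral projection of $H$ on $[0,\Lambda)$.

\begin{lem}\label{lem:res}
If $X$ is good and $\zeta\in\Gamma$, then $\Rs_\zeta=(H-\zeta)^{-1}$ exists, and for all $\phi$ and all $x\in X$,
\[
\|\Rs_\zeta\phi\|_*\lesssim\|\phi\|_\infty,\qquad\|\Rs_\zeta\phi-\bar\Rs_\zeta\phi\|_*\lesssim\delta\|\phi\|_{C^1},\qquad\|\Rs_\zeta(\lambda\one_x)\|_{W_x}\lesssim L^n.
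\]
Moreover, the rank of $\Pi$ equals $\dim E_\Lambda$.
\end{lem}

The proof is a perturbation argument around the heat semigroup, and is given in the Appendix.

\section{Fluctuations and mean of the spectral embedding: proof of Theorem \ref{thm:main}}\label{sec:proof}

For an admissible $\Lambda$ and a frame $f$, the discrete counterparts of $h$ and $\bar\nu$ are
\[
U=(\Pi f,H\Pi f):X\to\R^{2J},\qquad\nu=\frac1\lambda\sum_{x\in X}\mathrm{Dirac}_{U(x)}.
\]
They are defined for every configuration, with the value $0$ if $X$ is empty, and $|U|\le C|X|^{1/2}$. For good configurations,
\begin{equation}\label{eq:contour}
U=-\frac1{2\pi i}\oint_\Gamma(\Rs_\zeta f,\zeta\Rs_\zeta f)\,\dd\zeta,
\end{equation}
and $h$ is given by the same formula with $\bar\Rs_\zeta$. We also have $\langle\phi\rangle=\int\phi+\Ot(\delta\|\phi\|_{C^1})$. Hence Lemma \ref{lem:res} gives
\begin{equation}\label{eq:crude}
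\|U-h\|_*\lesssim\delta,\qquad[\nu-\bar\nu]\lesssim\delta.
\end{equation}
From now on we omit the index $\zeta$, and we treat $f$ one component at a time.

\subsection{Fluctuations}

\begin{prop}\label{prop:fluct}
With overwhelming probability, for all admissible $\Lambda$ and all frames $f$,
\begin{equation}\label{eq:fluct}
[\nu-\E\nu]\le L^{2n}\lambda^{-1/2},\qquad\sup_{z\in M}|U(\hat z)-\E U(\hat z)|\le L^{n+1}r.
\end{equation}
\end{prop}
\begin{proof}
\step{1}{effect of a local modification} Take an $r$-partition, with a point $z_i$ in each piece. Let $X,X'$ be good configurations on $M$ which differ only in the pieces indexed by a set $I$. For $x\in X$, put $v=\Rs(\lambda\one_x)$ and $u'=\Rs'f$, seen as functions on $M$. The form $\mathcal B(v,u)=\En(v,u)-\zeta\langle vu\rangle$ and its analogue $\mathcal B'$ for $X'$ satisfy
\[
\mathcal B(v,u')=u'(x),\qquad\mathcal B'(v,u')=\langle vf\rangle',\qquad\Rs f(x)=\langle vf\rangle.
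\]
Therefore
\[
\Rs'f(x)-\Rs f(x)=(\mathcal B-\mathcal B')(v,u')+\langle vf\rangle'-\langle vf\rangle.
\]
By (P3), all terms on the right cancel, except those within $R_1$ of a piece of $I$. Each such piece accounts for $\Ot(L^n)$ nuclei and $\Ot(L^{2n})$ pairs. Lemma \ref{lem:res} and \eqref{eq:contour} give
\begin{equation}\label{eq:infl}
|U'(x)-U(x)|\lesssim L^nr^n\sum_{i\in I}W_x(z_i).
\end{equation}
\step{2}{concentration} Since $\lambda^{-1}\sum_{x\in X}W_x(z_i)\lesssim1$, we get $|\nu'(F_\xi)-\nu(F_\xi)|\lesssim L^nr^n|I|$. There are $O(r^{-n})$ pieces. So Lemma \ref{lem:tal} applies to the real and imaginary parts of $\nu(F_\xi)$ with $\sigma\lesssim L^nr^{n/2}=L^{3n/2}\lambda^{-1/2}$.

Next, $U(\hat z)$ changes by $\Ot(L^nr^n\sum_{i\in I}W_z(z_i))$. This follows from \eqref{eq:infl} if the nearest nucleus is the same in both configurations. If it is not, there is an extra term $\Ot(r)$, but then a piece of $I$ is within $a$ of $z$, and for this piece $r^nW_z(z_i)\ge cr$. As $\sum_ir^{2n}W_z(z_i)^2\lesssim r^2$, Lemma \ref{lem:tal} applies with $\sigma\lesssim L^nr$.

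\step{3}{uniformity} There are boundedly many $\Lambda$, and frequencies $|\xi|>\lambda$ contribute $O(\lambda^{-2})$. The remaining parameters $(f,\xi)$ lie in a set of bounded dimension and polynomial size. On good configurations, our variables are Lipschitz in these parameters with polynomial constants, and so are their means. Moving $z$ by $r$ changes $U(\hat z)$ and its mean by $\Ot(r)$. A union bound on nets of polynomial size concludes the proof.
\end{proof}

\subsection{Contraction of the bias}

\begin{prop}\label{prop:bias}
Let $g,g',\beta$ be as in Proposition \ref{prop:energy}. Let $\Lambda$ be admissible for both metrics, and let $f,f'$ be frames with $\|f'-f\|_{C^1}\le\beta$. Then
\[
\big[(\E\nu'-\bar\nu')-(\E\nu-\bar\nu)\big]\lesssim\delta\beta,\qquad\sup_{z\in M}|\E U'(\hat z)-\E U(\hat z)|\lesssim L^n\beta+r.
\]
\end{prop}
\begin{proof}
Use the same marked Poisson process for both metrics. We may assume that it is good for both. By \eqref{eq:sensK} with $\psi=\mathrm{id}$, summed over a net of mesh $r$,
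\begin{equation}\label{eq:L1}
\E\,\lambda^{-2}\sum_{x,y}|K'-K|(x,y)\,(1+W_z(x))\lesssim\beta\qquad\text{for every }z\in M.
\end{equation}
\step{1}{the measure} Fix $F=F_\xi$. We have $F(U')-F(U)=\phi\cdot(U'-U)$ and $F(h')-F(h)=\bar\phi\cdot(h'-h)$, where $\phi$ and $\bar\phi$ are the averages of $\nabla F$ on the segments $[U,U']$ and $[h,h']$. The function $\bar\phi$ is deterministic and bounded in $C^1$, and $|\phi-\bar\phi|\lesssim\delta$ by \eqref{eq:crude}. For each component, the resolvent identity reads
\begin{align}
\langle\phi\,(\Rs'f'-\Rs f)\rangle&=\langle\phi\,\Rs'(f'-f)\rangle-(\En'-\En)(\Rs\phi,\Rs'f),\label{eq:rid}\\
\int\bar\phi\,(\bar\Rs'f'-\bar\Rs f)&=\int\bar\phi\,\bar\Rs'(f'-f)-(\bar\En'-\bar\En)(\bar\Rs\bar\phi,\bar\Rs'f).\label{eq:ridc}
\end{align}
By Lemma \ref{lem:res}, the first terms on the right differ by $\Ot(\delta\beta)$. By the same lemma, $\Rs\phi-\bar\Rs\bar\phi$ and $\Rs'f-\bar\Rs'f$ have increments $\Ot(\delta r)$ along the pairs where $K$ or $K'$ is nonzero. Hence
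\[
(\En'-\En)(\Rs\phi,\Rs'f)=(\En'-\En)(\bar\Rs\bar\phi,\bar\Rs'f)+\Ot\Big(\delta\lambda^{-2}\sum|K'-K|\Big).
\]
The error has mean $\Ot(\delta\beta)$ by \eqref{eq:L1}. The functions $\bar\Rs\bar\phi$ and $\bar\Rs'f$ are deterministic and bounded in $C^2$, so Proposition \ref{prop:energy} applies to them. Thus the mean of \eqref{eq:rid} equals \eqref{eq:ridc} up to $\Ot(\delta\beta)$. Integration over $\Gamma$ as in \eqref{eq:contour} gives the first estimate.

\step{2}{the embedding} Let $x$ be the nucleus nearest to $z$ for $g$. Using $x$ instead of the nucleus nearest for $g'$ changes $U'(\hat z)$ by $\Ot(r)$. Take $\phi=\lambda\one_x$ in \eqref{eq:rid}. By Lemma \ref{lem:res},
\[
|\Rs'f'(x)-\Rs f(x)|\lesssim\beta+L^n\lambda^{-2}\sum_{y,y'}|K'-K|(y,y')\,W_z(y).
\]
The second estimate follows from \eqref{eq:L1} and \eqref{eq:contour}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:marked}}

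Take $\eta=\min(\varepsilon/(10n),1/(10n^2))$ and $\theta=\eta/2$, and choose $s$ accordingly. Call a marked configuration typical if it is good and satisfies \eqref{eq:fluct}. Then (i) holds. Let $X\subset M$ and $X'\subset M'$ be typical, with isomorphic marked graphs. We identify them through $\iota$, so that $H=H'$. Choose $\Lambda$ admissible for both manifolds.

\step{1}{matching the frames} By Lemma \ref{lem:res} and \eqref{eq:crude}, the map $u\mapsto\Pi u$ is a bijection from $E_\Lambda$ onto the range of $\Pi$, and $\langle(\Pi u)^2\rangle=(1+\Ot(\delta))\int u^2$. The same holds on $M'$. So if $f$ is an orthonormal frame on $M$, there is a frame $f'$ on $M'$ with $\Pi f'=\Pi f$. Then $U=U'$ and $\nu=\nu'$. The frame $f'$ depends on the configurations, which is allowed because \eqref{eq:fluct} holds for all frames. Below, expectations are taken with the frames held fixed.

\step{2}{the metric} Put $\tau_0=L^{2n}\lambda^{-1/2}$ and $\tau=\max([\bar\nu-\bar\nu'],\tau_0)$. By \eqref{eq:crude}, $\tau\lesssim\delta$. Lemma \ref{lem:stab} provides a volume-preserving diffeomorphism $\Phi$ such that $(\Phi^*g',f'\circ\Phi)$ is within $\beta=C\tau^{1-\theta}$ of $(g,f)$ in $C^k$. Pulling back by $\Phi$ changes neither $\bar\nu'$ nor $\E\nu'$. Since $\nu=\nu'$, \eqref{eq:fluct} gives $[\E\nu-\E\nu']\le2\tau_0$. By Proposition \ref{prop:bias},
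\[
\tau\le2\tau_0+\Ot(\delta\tau^{-\theta})\,\tau.
\]
Now $\tau\ge\lambda^{-1/2}$, so $\delta\tau^{-\theta}\le\lambda^{-\eta/4}$. The last term can be absorbed, and $\tau\le4\tau_0$. Hence $\beta\le\lambda^{-1/2+3n\eta}$, which proves the first bound in \eqref{eq:main}.

\step{3}{the nuclei} Let $x\in X$ and $z=\Phi^{-1}(\iota(x))$. We have $U(x)=U'(\iota(x))$. The second estimate of \eqref{eq:fluct}, used on both manifolds, and the second estimate of Proposition \ref{prop:bias} give
\[
|U(x)-U(\hat z)|\lesssim L^{n+1}r+L^n\beta.
\]
On the other hand, \eqref{eq:crude} shows that $U-h$ varies by $\Ot(\delta(d(x,\hat z)+r))$ between $x$ and $\hat z$, while $|h(x)-h(\hat z)|\ge c\,d(x,\hat z)$. Therefore $d(x,z)\lesssim L^{n+1}r+L^n\beta\le\lambda^{-1/n+5n\eta}$. As $\Phi$ is $2$-Lipschitz, this proves the second bound in \eqref{eq:main}. Proposition \ref{prop:marked} follows, and with it Theorems \ref{thm:main} and \ref{thm:est}. \qed

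\section{Flat tori: proof of Theorem \ref{thm:low}}\label{sec:low}

Changing $\tau$ flips many edges, so it is not enough to use the same nuclei for both metrics. We show instead that each flip can be accounted for by the unobserved position of one nucleus.

Let $F$ be a function of the unlabelled graph with $|F|\le1$. For $|\tau|\le1/10$, put $P(\tau)=\E[F(\D_\tau(\Pl))\one_{\{\text{regular}\}}]$. Here $\D_\tau$ is the Delaunay graph for $g_\tau$, while regularity refers to $g_0$ and to zero marks. It suffices to show that $P$ is absolutely continuous and that, for each $p\in(1,2)$, uniformly in $F$,
\begin{equation}\label{eq:Pprime}
|P'(\tau)|\lesssim\lambda^{1/p}\qquad\text{for almost every }\tau.
\end{equation}
In this section, a \emph{Delaunay sphere} of $Y$ is a $g_\tau$-sphere of radius at most $2a$ which passes through $n+1$ affinely independent points of $Y$ and has no point of $Y$ inside.

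\step{1}{the derivative is a flux} For a fixed number of nuclei, the integrand of $P$ is a piecewise constant semi-algebraic function of $e^\tau$ and of the positions. The graph can only change when an empty sphere carries $n+2$ nuclei. Outside a set of codimension two, there is only one such sphere, it carries exactly $n+2$ nuclei $x_i$, and they span $\R^n$ affinely. Let $\sum\alpha_ix_i=0$, $\sum\alpha_i=0$ be their affine dependence, with $\sum\alpha_i^2=1$.

If $\alpha_i\ne0$, the other $n+1$ points define a Delaunay sphere of $X\setminus\{x_i\}$, which moves with $\tau$. The power of $x_i$ with respect to it is $\alpha_i^{-1}\sum_j\alpha_j|x_j-z|_{g_\tau}^2$, for any fixed $z$. Taking $z$ to be the present centre, we see that the outward speed of the sphere at $x_i$ is at most $Ca/|\alpha_i|$ in absolute value.

By the Gauss-Green formula, $P$ is absolutely continuous and $P'$ is the flux through these walls. At each point of a wall, the flux can be computed by letting any one $x_i$ with $\alpha_i\ne0$ vary while the others stay fixed. We average these choices with the weights $\alpha_i^2$ and apply the Mecke formula. With $Y=\Pl$, we get, up to a negligible error,
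\begin{equation}\label{eq:flux}
P'(\tau)=\lambda\,\E\Big[\one_{\{Y\text{ regular}\}}\sum_S\int_S(F_{\rm in}-F_{\rm out})(w)\,v_S(w)\,\dd w\Big].
\end{equation}
The sum runs over the Delaunay spheres of $Y$. The values $F_{\rm in}$ and $F_{\rm out}$ correspond to adding $w$ just inside and just outside $S$. The weighted speed $v_S(w)$ depends only on $w$ and on the $n+1$ points defining $S$, and $|v_S|\le Ca$.

\step{2}{a sum of local terms} Let $\Omega(w,Y)$ be the set of points which lie inside exactly the same Delaunay spheres of $Y$ as $w$. We call it a chamber. If $Y$ is regular, the graph of $Y\cup\{w\}$ is almost everywhere constant on each chamber, since inserting $w$ removes the simplices whose spheres contain it and joins $w$ to the boundary of their union. Put
\[
Z(w,Y)=\frac1{\vol\Omega(w,Y)}\int_{\partial\Omega(w,Y)}\pm v_S,
\]
with the sign $+$ where the chamber is inside $S$. If $w$ lies inside no Delaunay sphere, put $Z=0$. Then $Z(w,Y)$ depends only on the points of $Y$ within $O(a)$ of $w$. Let $Z_{\rm tot}=\sum_{w\in\Pl}Z(w,\Pl\setminus\{w\})$. We prove in Steps 3 and 4 that, for each piece $Q$ of an $a$-partition and all $y\ge C$,
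\begin{equation}\label{eq:tail}
\lambda\,\E\vol\{w\in Q:|Z(w,\Pl)|>y\}\lesssim y^{-2}\log y.
\end{equation}
Assume this for now. By the Mecke formula and H\"older's inequality, the contribution of each piece to $Z_{\rm tot}$ has $L^p$ norm $\Ot(1)$. Grouping \eqref{eq:flux} by chambers and using the Mecke formula again gives $P'(\tau)=\E[F(\D_\tau(\Pl))Z_{\rm tot}]$, up to a negligible error. The case $F=1$ shows that $\E Z_{\rm tot}$ is negligible. The pieces can be split into boundedly many families, each with independent contributions. The inequality $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$ for independent centred variables \cite{BE65} then gives $\E|Z_{\rm tot}|\lesssim\lambda^{1/p}$, which is \eqref{eq:Pprime}.

\step{3}{thin chambers} Rescale so that $a=1$. The intensity becomes $\ell^n$. Call a point of a Delaunay sphere $S$ \emph{$u$-isolated} if $S$ has radius at least $2u$ and no other Delaunay sphere comes within $u$ of it. The normal segments of length $u/2$ which enter a chamber $\Omega$ from the isolated points of $\partial\Omega$ are disjoint and stay in $\Omega$. So these points have area at most $C\vol(\Omega)/u$.

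If $|Z|>y$ on $\Omega$, then $\vol(\Omega)\le C\,\mathrm{area}(\partial\Omega)/y$. With $u=C'/y$ and $C'$ large, at least half of $\partial\Omega$ is therefore not isolated. So the total volume of such chambers meeting $Q$ is at most $C/y$ times the area of the non-isolated points within a bounded distance of $Q$. It remains to show that this area has mean $\Ot(u\log(1/u))$.

\step{4}{two spheres are seldom close} Spheres of radius less than $2u$ contribute $\Ot(u^{n-1})$. For a pair of distinct spheres $S,S'$, drop the emptiness conditions and apply the Mecke formula to their at most $2n+2$ defining points, which lie in a bounded region. One point $x$ defining $S'$ is not among those defining $S$. Fix all the others, and fix $w\in S$.

The other $n$ points of $S'$ lie on an $(n-2)$-sphere $S_0$, with centre $o$ and radius $\rho\le2$, in some hyperplane. Let $h(w)$ be the signed distance from $w$ to this hyperplane. The sphere $S'$ is determined by the height $\theta\in[-2,2]$ of its centre. If it comes within $u$ of $w$, then
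\begin{equation}\label{eq:pencil}
\big||w-o|^2-\rho^2-2\theta h(w)\big|\le5u.
\end{equation}
So $\theta$ lies in an interval of length $5u/|h(w)|$. The centre and radius of $S'$ are $1$-Lipschitz in $\theta$, so $x$ lies in a set of volume at most $C\min(1,u/|h(w)|)$. Moreover, if $|h(w)|\le v$ with $u\le v\le C$, then \eqref{eq:pencil} forces $w$ to be within $Cv/\rho$ of $S_0$, and this part of $S$ has area at most $Cv/\rho$. Summing over dyadic $v$, the integral over $x$ and $w$ is at most $C\rho^{-1}u\log(1/u)$. Finally, $2\rho$ is at least the distance between two of the fixed points, so $1/\rho$ is integrable because $n\ge2$. This proves \eqref{eq:tail} and Theorem \ref{thm:low}. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:frame}]
The bound on $J$ follows from \eqref{eq:heat} through the trace of $e^\Delta$, and the bound on $f$ from elliptic regularity. Cover $M$ by boundedly many normal charts, and in each of them multiply the monomials of degree at most two by a cutoff function. Together, these functions separate points and span the $2$-jets in the quantitative sense required. Both properties survive a small perturbation in $C^2$. By elliptic estimates and the Sobolev embedding, the orthogonal projection on $E_\Lambda$ moves each of these functions by at most $C/\Lambda$ in $C^2$. It remains to take $\Lambda_0$ large.
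\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Put $\tau_1=\tau^{1-\theta}$. For a fixed smooth function $F$ with compact support in $\R^{2J}$, Fourier inversion gives
\begin{equation}\label{eq:test}
|(\bar\nu-\bar\nu')(Fe^{i\xi\cdot})|\le C_F\,\tau(1+|\xi|)^2,
\end{equation}
and $C_F$ does not change when $F$ is translated or rotated.

\step{1}{the two images are close} By Lemma \ref{lem:frame}, $\Sigma=h(M)$ and $\Sigma'=h'(M')$ are embedded submanifolds. In a neighbourhood of fixed size of any of its points, each is a graph over its tangent space, and its measure has a density bounded below. The graph and the density are bounded in $C^{s-10}$. Applying \eqref{eq:test} to bump functions shows that the Hausdorff distance between $\Sigma$ and $\Sigma'$ tends to $0$ with $\tau$, uniformly. By the $C^2$ bounds, so does the angle between the tangent spaces at closest points.

Hence, for small $\tau$, each point of $\Sigma$ is the centre of a box $\{|x|<\rho,|y|<\rho\}\subset\R^n\times\R^{2J-n}$ of fixed size in which the two submanifolds are graphs $y=\phi(x)$ and $y=\phi'(x)$, with $|\phi|,|\phi'|<\rho/2$. Write the measures there as $\varrho(x)\dd x$ and $\varrho'(x)\dd x$. Let $\chi(x)$ be a fixed cutoff function. Apply \eqref{eq:test} to $\chi(x)$ and to the components of $\chi(x)y$, cut off in $y$. The Fourier transforms of $\chi(\varrho-\varrho')$ and $\chi(\varrho\phi-\varrho'\phi')$ are then bounded by $C\tau(1+|\xi|)^2$. They are also bounded by $C(1+|\xi|)^{10-s}$, hence by $C\tau_1(1+|\xi|)^{2-\theta(s-10)}$. If $\theta(s-10)>k+n+12$, it follows that $\varrho-\varrho'$ and $\phi-\phi'$ are $O(\tau_1)$ in $C^{k+10}$ on $\{|x|<\rho/2\}$.

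\step{2}{a first diffeomorphism} In these boxes, the nearest point projection from $\Sigma$ to $\Sigma'$ is within $O(\tau_1)$ of the identity in $C^{k+9}$. It is therefore an injective local diffeomorphism, and it is onto because $\Sigma'$ is connected. It induces a diffeomorphism $\Phi_0:M\to M'$, bounded in $C^{k+9}$ together with its inverse, such that
\[
h'\circ\Phi_0-h=O(\tau_1),\qquad\Phi_0^*\vol'=(1+\omega)\vol,\quad\omega=O(\tau_1)\qquad\text{in }C^{k+8}.
\]
\step{3}{the metric} Let $g_0=\Phi_0^*g'$. Using both halves of $h=(f,-\Delta f)$, we get
\[
(\Delta_{g_0}-\Delta_g)f=\Delta_{g_0}(f-f'\circ\Phi_0)+(\Delta_{g'}f')\circ\Phi_0-\Delta_gf=O(\tau_1)\qquad\text{in }C^{k+6}.
\]
In a chart, this is a linear system for the coefficients of $\Delta_{g_0}-\Delta_g$, whose matrix is made of the first and second derivatives of $f$. By Lemma \ref{lem:frame}, this matrix has a left inverse bounded in $C^{k+6}$. The principal coefficient $g_0^{-1}-g^{-1}$ is therefore $O(\tau_1)$ in $C^{k+6}$.

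\step{4}{the volume} We follow Moser \cite{Mos65}. Both volumes equal one, so $\int\omega=0$ and we can solve $\Delta v=-\omega$. The time-one flow $\Psi$ of the fields $\nabla v/(1+u\omega)$, $0\le u\le1$, satisfies $\Psi^*((1+\omega)\vol)=\vol$. It is within $O(\tau_1)$ of the identity in $C^{k+6}$. We take $\Phi=\Phi_0\circ\Psi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
We work in the space of bounded measurable functions on $M$. Below, $W$ is either $1$ or some $W_z$. In both cases,
\begin{equation}\label{eq:W}
\sup_{B(x,2R)}W\lesssim W(x),\qquad\int_M(d(x,y)+r)^{-n}W(y)\,\dd y\lesssim W(x).
\end{equation}
For the integral with $W=W_z$, separate the points $y$ with $d(z,y)+r<(d(z,x)+r)/2$ from the others.

\step{1}{extension of $H$} Let $\omega=1/(\lambda\vol P_x)$ on $P_x$, so that $\omega=1+\Ot(\delta)$. Extend $K$ by making it constant on each $P_x\times P_y$, and extend $H$ by
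\[
Hu(x)=t^{-1}\int K(x,y)\omega(y)(u(x)-u(y))\,\dd y.
\]
This agrees with the former operator on piecewise constant functions. We can write $\omega H=H_0+V$, where
\[
H_0=t^{-1}(I-e^{t\Delta}),\qquad Vu(x)=t^{-1}\int e(x,y)(u(x)-u(y))\,\dd y,
\]
and $e(x,y)=\omega(x)K(x,y)\omega(y)-p_t(x,y)$ is symmetric. By \eqref{eq:heat} and \eqref{eq:Kp}, $|e|\lesssim\delta r^{-n}$, and $e$ is negligible when $d(x,y)>R$.

\step{2}{the operator $G=(H_0+1)^{-1}$} We have $G=t\sum_{j\ge0}(1+t)^{-j-1}e^{jt\Delta}$. So $G$ is $\frac t{1+t}I$ plus an integral operator whose kernel $q$ satisfies, by \eqref{eq:heat},
\begin{equation}\label{eq:q}
|\nabla_x^i\nabla_y^jq(x,y)|\lesssim(d(x,y)+r)^{2-n-i-j},\qquad i,j\in\{0,1\}.
\end{equation}
With \eqref{eq:W} and the identity $r\lambda=L^nr^{1-n}$, this gives
\begin{equation}\label{eq:G}
\|G\phi\|_W\lesssim\|\phi/W\|_\infty,\qquad\|G(\omega\lambda\one_{P_x})\|_{W_x}\lesssim L^n.
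\end{equation}
Next, $|tVu|\lesssim\delta rW\|u\|_W$, and by symmetry of $e$,
\[
\int q(x,y)Vu(y)\,\dd y=\frac1{2t}\iint e(y,y')\big(q(x,y)-q(x,y')\big)\big(u(y)-u(y')\big)\,\dd y\,\dd y'.
\]
When $x$ and $y$ both move by at most $R$, the mixed increment of $q$ is $\Ot(r^2(d(x,y)+r)^{-n})$. Hence \eqref{eq:W} and \eqref{eq:q} give
\begin{equation}\label{eq:GV}
\|GVu\|_W\lesssim\delta\|u\|_W.
\end{equation}
\step{3}{the operator $\Rs^0=(H_0-\zeta)^{-1}$} Let $D=t^{-1}\int_0^t(I-e^{u\Delta})\,\dd u$. Then $H_0=-\Delta(I-D)$ and $\|D\phi\|_\infty\lesssim r\|\phi\|_*$. Whenever $\Rs^0$ exists,
\begin{equation}\label{eq:R0}
\Rs^0-\bar\Rs_\zeta=(I+\zeta\bar\Rs_\zeta)D\Rs^0=\Rs^0D(I+\zeta\bar\Rs_\zeta).
\end{equation}
For $\zeta=-1$, this shows that $G-\bar\Rs_{-1}$ has norm $\Ot(r)$ on bounded functions. For $\zeta\in\Gamma$, the operator $I-(\zeta+1)\bar\Rs_{-1}$ has the bounded inverse $I+(\zeta+1)\bar\Rs_\zeta$. So, with $G_1=(\zeta+1)G$, the inverse $S=(I-G_1)^{-1}$ exists and is bounded for the supremum norm, and $\Rs^0=SG$.

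For $1\le\alpha\le n-1$, \eqref{eq:q} shows that $G$ maps functions bounded by $(d(z,\cdot)+r)^{-\alpha}$ to functions which are $\Ot((d(z,\cdot)+r)^{1-\alpha})$. Hence $\|G^nu\|_\infty\lesssim\|u\|_W$. The identity $S=\sum_{j=0}^nG_1^j+G_1SG_1^n$ and \eqref{eq:G} then give $\|Su\|_W\lesssim\|u\|_W$. Therefore \eqref{eq:G} and \eqref{eq:GV} hold with $\Rs^0$ in place of $G$. By \eqref{eq:R0}, we also have
\[
\|(\Rs^0-\bar\Rs_\zeta)\phi\|_\infty\lesssim r\|\phi\|_\infty,\qquad\|(\Rs^0-\bar\Rs_\zeta)\phi\|_*\lesssim r\|\phi\|_{C^1}.
\]
\step{4}{conclusion} Let $V_1=V+\zeta(1-\omega)$, so that $\omega(H-\zeta)=H_0-\zeta+V_1$. By Step 3, $\Rs^0V_1$ has norm $\Ot(\delta)$ for $\|\cdot\|_W$. Hence
\[
(H-\zeta)^{-1}\phi=\sum_{j\ge0}(-\Rs^0V_1)^j\,\Rs^0(\omega\phi).
\]
The three estimates follow. For the second one, note that making $\phi$ piecewise constant changes it by at most $\delta r\|\phi\|_{C^1}$.

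The same series shows that $(H-\zeta)^{-1}-\bar\Rs_\zeta$ has norm $\Ot(\delta)$ on bounded functions. The two Riesz projections associated with $\Gamma$ are thus at distance less than one, so they have the same rank. On functions with mean zero on every $P_x$, the extended operator $H$ is multiplication by a piecewise constant function larger than $1/(2t)$. These functions do not contribute to the projection, and so the rank of $\Pi$ is $\dim E_\Lambda$.
\end{proof}

\end{document}
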